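# The optimal lower bound for multipliers of periodic points of entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Liu showed that a transcendental entire function $f$ satisfying a minimum modulus condition has, for each $n\ge2$, periodic points $\xi_k\to\infty$ of period $n$ with $|(f^n)'(\xi_k)|\ge c\log M((1-o(1))|\xi_k|,f^n)$. They conjectured that a bound of this type holds for every transcendental entire function. We prove the conjecture and improve the bound by an unbounded factor. An example shows that the new bound has the best possible order for every $n$. A second example shows that the factor $1-o(1)$ cannot be omitted.

## 1. Introduction

We write $f^n$ for the $n$-th iterate of an entire function $f$, and $M(r,f)$ and $m(r,f)$ for the maximum and minimum of $|f|$ on $|z|=r$. The word *period* always means minimal period.

### Known results

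Bergweiler [1] proved that a transcendental entire function has infinitely many repelling periodic points of each period $n\ge2$. He later showed that their multipliers are unbounded [2], and proved the same for the fixed points of a composition of two transcendental entire functions [3]. These theorems give no rate of growth.

For functions whose set of singular values is bounded, Langley and Zheng [8] found, for each $0<\theta<1$, fixed points $\xi_k\to\infty$ with $|f'(\xi_k)|>c\log M(\theta|\xi_k|,f)$.

Outside that class, the best result I know of is due to Bergweiler and Liu [5]. They assume:

**(H)** There are $\alpha>0$ and $\beta>1$ such that for every large $s$ some $\rho\in(s,\beta s)$ satisfies $m(\rho,f)\le\alpha$.

Under (H) they prove that for each $n\ge2$ there are $c>0$ and points $\xi_k\to\infty$ of period $n$ with
$$|(f^n)'(\xi_k)|>c\log M\big((1-o(1))|\xi_k|,f^n\big).\tag{1}$$
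They conjecture that an estimate of this type holds for all transcendental entire functions.

### New results

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $f$ be any transcendental entire function, let $n\ge2$ and let $0<\varepsilon<1$. Then $f$ has periodic points $\xi_k\to\infty$ of period $n$ such that*
$$|(f^n)'(\xi_k)|\ \ge\ c\,\varepsilon\,\frac{\log M\big((1-\varepsilon)|\xi_k|,f^{n-1}\big)}{\log|\xi_k|}\;\log M\big((1-\varepsilon)|\xi_k|,f^n\big).\tag{2}$$

The fraction in (2) tends to infinity because $f^{n-1}$ is transcendental. For each $k$, apply the theorem with $\varepsilon=1/(k+1)$ and select one sufficiently large periodic point. This proves the conjecture in a stronger form.

**Corollary 2.** *For every transcendental entire $f$ and every $n\ge2$ there are points $\xi_k\to\infty$ of period $n$ and numbers $\varepsilon_k\to0$ such that*
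$$\frac{|(f^n)'(\xi_k)|}{\log M\big((1-\varepsilon_k)|\xi_k|,f^n\big)}\to\infty .$$

Theorem 1 follows from a result on compositions, which also locates the fixed points. Let $a(r,g)$ be the right derivative of $\log M(r,g)$ with respect to $\log r$. Given $f$ and $g$, call $r$ *admissible* if
$$m\big(M(r,g),f\big)\le r .$$
If $f$ and $g$ are transcendental, there are arbitrarily large admissible $r$. Indeed, by the Casorati–Weierstrass theorem, $m(R,f)\le1$ for arbitrarily large $R$.

**Theorem 3.** *There is an absolute constant $c>0$ with the following property. Let $f$ and $g$ be transcendental entire functions and let $0<\varepsilon<1$. For every sufficiently large admissible $r$, the function $f\circ g$ has a fixed point $\xi$ with $(1-\varepsilon)r<|\xi|<(1+\varepsilon)r$ and*
$$|(f\circ g)'(\xi)|\ge c\,\varepsilon\,a(r,g)\,\log M\big(M(r,g),f\big).\tag{3}$$
*If $g=f^{n-1}$ with $n\ge2$, then $\xi$ can be chosen to have period $n$ under $f$.*

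The next theorem shows that Theorem 1 is sharp in two respects.

**Theorem 4.**

*(a) There is a transcendental entire $f$ such that, for each $n\ge2$, all fixed points $\xi$ of $f^n$ of sufficiently large modulus satisfy*
$$|(f^n)'(\xi)|\le C_n\,\frac{\log M(|\xi|^{1/2},f^{n-1})}{\log|\xi|}\,\log M(|\xi|^{1/2},f^n).$$

*(b) There is a transcendental entire $f$ such that $|(f^2)'(\xi)|=o\big(\log M(|\xi|,f^2)\big)$ as $\xi\to\infty$ through the fixed points of $f^2$.*

By (a), there is no $n$ and no $\varepsilon$ for which the right side of (2) can be multiplied by a factor tending to infinity. By (b), one cannot take $\varepsilon_k=0$ in Corollary 2 when $n=2$, even if one only asks that the quotient stay away from zero.

Under (H), the composition theorem of [5] also gives $|g(\xi_k)|\sim M(|\xi_k|,g)$. We do not claim this additional property in general.

### Method and credit

The choice of radii, and the idea of matching inverse branches of $f$ and $g$ by the pigeonhole principle, come from Bergweiler's qualitative proof in [3]. Lemma 1 is a known consequence of Harnack's inequality, used in [4], [5] and [6].

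There are two main new ingredients. Lemma 3 is a three-islands theorem that remains uniform when two of the three targets collide, at the cost of a square root. A related square-root effect at a double point appears in [4]. Lemma 5 finds three points where $f$ is steep. Two of them may be close together, but then $f$ is so much steeper there that the square-root loss is repaid. We use neither Wiman–Valiron theory nor the open problems on polynomials proposed in [5] as a route to the conjecture.

### Standard facts

We write $D(z,s)$ for the open disc with centre $z$ and radius $s$. An *inverse branch* of $h$ on a disc $D$ is a holomorphic map $\psi$ on $D$ with $h\circ\psi=\mathrm{id}$. Such a map is injective.

By the three circles theorem,
$$\log M(s,g)\ge\log M(r,g)+a(r,g)\log(s/r)\qquad(r,s>0).\tag{4}$$
Taking $s=1$, we get for transcendental $g$ and large $r$
$$a(r,g)\ge\frac{\log M(r,g)}{2\log r}\to\infty .\tag{5}$$

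We also use three classical theorems.

**(Z)** (Zalcman [10].) Suppose a sequence of entire functions $h_k$ is not normal in $\mathbb C$. Then along a subsequence there are bounded $z_k$ and positive $\rho_k\to0$ such that $h_k(z_k+\rho_kz)$ converges locally uniformly to a nonconstant entire function.

**(N)** (Nevanlinna; see [7, Chapter 2].) Let $H$ be nonconstant and entire, and let $b_1,\dots,b_q\in\mathbb C$ be distinct. If all $b_i$-points of $H$ have multiplicity at least $\mu_i$, then $\sum(1-1/\mu_i)\le1$. For polynomials this follows by counting critical points.

**(P)** (Pólya [9].) There is $c_0>0$ such that, for nonconstant entire $F$ and $G$, we have $M(r,F\circ G)\ge M(c_0M(r/2,G),F)$ for all large $r$.

## 2. Two consequences of Harnack's inequality

For a nonconstant entire function $h$ and $K>0$, put
$$u=\log^+|h|,\qquad Z=\{z:|h(z)|\le1\},\qquad S_K=\{z:|h(z)|=1,\ |h'(z)|\ge K\}.$$

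**Lemma 1.** *Let $z\notin Z$, let $z^*$ be a point of $Z$ nearest to $z$, and put $\delta=|z-z^*|$. Then $|h(z^*)|=1$ and*
$$\left|\frac{h'(z)}{h(z)}\right|\le\frac{2u(z)}{\delta}\le4|h'(z^*)|.$$

*Proof.* Clearly $|h(z^*)|=1$. The function $u$ is positive and harmonic in $D(z,\delta)$, with $|\nabla u|=|h'/h|$. For $|z'-z|=s<\delta$, Harnack's inequality gives
$$\frac{\delta-s}{\delta+s}\,u(z)\le u(z')\le\frac{\delta+s}{\delta-s}\,u(z).$$
Letting $s\to0$ gives $|\nabla u(z)|\le2u(z)/\delta$. Dividing the left inequality by $\delta-s$ and letting $z'\to z^*$ radially gives $|h'(z^*)|\ge u(z)/(2\delta)$. ∎

**Lemma 2.** *Let $\eta>0$. Suppose that $p$ and $q$ are joined by a piecewise smooth path of length at most $N\eta$ whose points all have distance at least $\eta$ from $S_K$. Then*
$$u(q)+2K\eta\le e^{2N}\big(u(p)+2K\eta\big).$$

*Proof.* Let $z\notin Z$ lie on the path, and apply Lemma 1. If $\delta\ge\eta$, then $|\nabla u(z)|\le2u(z)/\eta$. If $\delta<\eta$, then $z^*\notin S_K$, so $|\nabla u(z)|\le4K$. In both cases
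$$|\nabla u(z)|\le\frac2\eta\big(u(z)+2K\eta\big).$$

Let $v$ be the restriction of $u$ to the path, as a function of arclength. It is Lipschitz and nonnegative, so $v'=0$ almost everywhere on $\{v=0\}$. Hence $|v'|\le(2/\eta)(v+2K\eta)$ almost everywhere. Integrating proves the lemma. ∎

## 3. A uniform three-islands lemma

For a three-point set $B$ and $b\in B$, put $\sigma_B(b)=\operatorname{dist}(b,B\setminus\{b\})$.

**Lemma 3.** *There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $B\subset\mathbb C$ be a three-point set of diameter $\Delta$, let $h$ be entire, let $K>0$, and suppose that*
$$\operatorname{dist}(h(z_0),B)\le400\Delta,\qquad|h'(z_0)|\ge K\Delta .$$
*Then there is $b\in B$ such that, with $\sigma=\sigma_B(b)$, the function $h$ has an inverse branch*
$$\psi\colon D(b,\gamma\sigma)\to D\Big(z_0,\frac1{\gamma K}\Big)\quad\text{with}\quad|\psi'|\le\frac1{\gamma K\sqrt{\sigma\Delta}} .$$

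*Proof.* After affine changes of variable in the source and the target, we may assume that $z_0=0$, $K=\Delta=1$ and $0\in B$. Then $|h(0)|\le401$ and $|h'(0)|\ge1$.

Suppose that $h_k$ and $B_k=\{b_{1,k},b_{2,k},b_{3,k}\}$ form a counterexample for $\gamma=1/k$. Passing to a subsequence, we may assume that $b_{i,k}\to b_i$. The set $\{b_1,b_2,b_3\}$ has diameter $1$.

Along a further subsequence there are bounded $z_k$ and $\rho_k\in(0,1]$ such that $H_k(z)=h_k(z_k+\rho_kz)$ converges locally uniformly to a nonconstant entire function $H$. If $(h_k)$ is normal, take $z_k=0$ and $\rho_k=1$. Otherwise use (Z).

It suffices to find a constant $C$ such that, for all large $k$, there are $b\in B_k$ and an inverse branch $\varphi$ of $H_k$ on $D(b,\sigma/C)$ with
$$|\varphi|\le C,\qquad|\varphi'|\le C/\sqrt\sigma,\qquad\text{where }\sigma=\sigma_{B_k}(b).\tag{6}$$
Then $z_k+\rho_k\varphi$ is an inverse branch of $h_k$ that contradicts the choice of $h_k$ for large $k$.

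*Case 1: $H$ has a simple $b_i$-point for some $i$.* For large $k$ the $H_k$ have inverse branches on a fixed disc about $b_i$. These branches and their derivatives are uniformly bounded. As $\sigma\le1$, we get (6).

*Case 2: there is no such point.* By (N), the $b_i$ are not all distinct, say $b_1=b_2\ne b_3$. Since $\frac12+\frac23>1$, (N) also shows that $H$ has a $b_1$-point $p$ of multiplicity exactly two.

Choose a disc $U$ about $p$ such that $H-b_1$ and $H'$ have no zeros in $\overline U\setminus\{p\}$. For large $k$, Hurwitz's theorem shows that $H_k'$ has exactly one zero $p_k$ in $\overline U$, and that it is simple. Put $v_k=H_k(p_k)$. The function $(H_k-v_k)/(H_k')^2$ is holomorphic on $\overline U$, and it is bounded on $\partial U$ uniformly in $k$. By the maximum principle,
$$|H_k-v_k|\le C_1|H_k'|^2\quad\text{on }U,\tag{7}$$
with $C_1$ independent of $k$.

There is a fixed disc $Y$ about $b_1$ that misses $H_k(\partial U)$ for large $k$. Thus $H_k\colon U\cap H_k^{-1}(Y)\to Y$ is proper, and its only critical value is $v_k$.

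For large $k$ we have $\sigma_{B_k}(b_{1,k})=\sigma_{B_k}(b_{2,k})=|b_{1,k}-b_{2,k}|=:\sigma$, and $\sigma\to0$. One of these two points, call it $b$, satisfies $|b-v_k|\ge\sigma/2$. The disc $D(b,\sigma/4)$ lies in $Y$ and has distance at least $\sigma/4$ from $v_k$. So $H_k$ has an inverse branch $\varphi\colon D(b,\sigma/4)\to U$, and (7) gives $|\varphi'|^2\le4C_1/\sigma$. This proves (6). ∎

## 4. Points where the derivative is large

The first lemma of this section is for the inner function of the composition. It holds at every radius.

**Lemma 4.** *There is an absolute constant $\kappa_1>0$ with the following property. Let $g$ be nonconstant and entire, let $r>0$ and $0<\varepsilon<1$, and put $R=M(r,g)$, $a=a(r,g)$ and $\eta=\varepsilon r/1000$. Then there are points $\zeta_1,\dots,\zeta_{10}$ with mutual distances at least $\eta$ such that*
$$r\le|\zeta_j|\le(1+\tfrac34\varepsilon)r,\qquad|g(\zeta_j)|=R,\qquad|g'(\zeta_j)|\ge\kappa_1aR/r .$$

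*Proof.* Use the notation of Section 2 with $h=g/R$, $\kappa_1=e^{-2000}$ and $K=\kappa_1a/r$. By the maximum principle, $S_K\subset\{|z|\ge r\}$.

Let $E$ be a maximal $\eta$-separated subset of $S_K\cap\{|z|\le(1+\frac34\varepsilon)r\}$, and suppose that $E$ has at most nine points. Put $V=\bigcup_{x\in E}D(x,2\eta)$. Every point $z\notin V$ with $|z|\le(1+\varepsilon/2)r$ has distance at least $\eta$ from $S_K$.

The moduli of the points of $V$ fill a set of measure at most $36\eta<\varepsilon r/4$. So some circle $|z|=s$ with $(1+\varepsilon/4)r\le s\le(1+\varepsilon/2)r$ misses $V$. By (4), this circle contains a point $q=se^{i\theta}$ with
$$u(q)\ge a\log(1+\varepsilon/4)\ge a\varepsilon/8 .$$

The arguments of the points of $V$ fill a set of measure at most $18\arcsin(2\eta/r)<\varepsilon/4$. So some ray $\arg z=\theta'$ with $|\theta'-\theta|\le\varepsilon/4$ misses $V$.

Join $p=re^{i\theta'}$ to $q$ along this ray and then along the circle. This path has length at most $\varepsilon r=1000\eta$, and $u(p)=0$. Lemma 2 gives
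$$a\varepsilon/8\le e^{2000}\cdot2K\eta=a\varepsilon/500,$$
which is impossible since $a>0$. ∎

The next lemma is for the outer function. It takes the place of (H).

**Lemma 5.** *There is an absolute constant $\kappa_2>0$ with the following property. Let $h$ be entire and let $R\ge100$. Suppose that*
$$M(1,h)\le1,\qquad m(R,h)\le1,\qquad L:=\log M(R,h)>0 .$$
*Then there is a three-point set $W\subset\overline D(0,3R)$ of diameter at least $R/100$ such that every $w\in W$ satisfies, with $t=\sigma_W(w)$,*
$$1\le t\le6R,\qquad|h(w)|=1,\qquad|h'(w)|\ge\frac{\kappa_2L}{t\log(20R/t)} .\tag{8}$$

*Proof.* Put $\eta=R/100$, $\kappa=\frac12e^{-1000}$, $\kappa_2=\kappa/100$ and $K=\kappa L/R$. Since $\log(20/6)>1$, (8) holds whenever $w\in S_K$ and $\eta\le t\le6R$.

Let $E$ be a maximal $\eta$-separated subset of $S_K\cap\overline D(0,3R)$. If $E$ has at least three points, any three of them will do. So assume that $E$ has at most two points, and put $V=\bigcup_{x\in E}D(x,2\eta)$.

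We first show that
$$u\ge\kappa L\quad\text{on }\overline D(0,2R)\setminus V.\tag{9}$$
Some circle $|z|=s$ with $R\le s\le2R$ misses $V$, and it contains a point $q$ with $u(q)\ge L$. Given $p\in\overline D(0,2R)\setminus V$, take the segment from $p$ to $q$ and replace its parts in $V$ by detours along $\partial V$. This gives a path that avoids $V$, lies in $|z|\le2R+8\eta$, and has length at most $4R+8\pi\eta\le500\eta$. Its points have distance at least $\eta$ from $S_K$. By Lemma 2,
$$u(p)\ge e^{-1000}L-2K\eta=2\kappa L-\kappa L/50\ge\kappa L .$$
This proves (9).

It follows that $Z\cap\overline D(0,2R)\subset V$. The set $Z$ contains $0$ and a point of modulus $R$, while the discs forming $V$ have diameter $R/25$. So there are exactly two discs. One lies in $D(0,R/25)$ and the other lies in $\{|z|>24R/25\}$. Let $w_3\in S_K$ be the centre of the second.

The compact set $Z_0=Z\cap\overline D(0,3R/4)$ satisfies
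$$\overline D(0,1)\subset Z_0\subset D(0,R/25).$$
Choose $w_1,w_2\in Z_0$ with $|w_1-w_2|=\operatorname{diam}Z_0=:t$, so that $2\le t\le2R/25$. Put $W=\{w_1,w_2,w_3\}$. Then $\sigma_W(w_3)\ge R/2$, so (8) holds at $w_3$. Also $\sigma_W(w_1)=\sigma_W(w_2)=t$.

The annulus $t<|z-w_1|<R/2$ lies in $D(0,3R/4)$ and misses $Z_0$. So $u$ is positive and harmonic there. The outer circle misses $V$, so $u\ge\kappa L$ on it by (9). By the minimum principle,
$$u(z)\ge\kappa L\,\frac{\log(|z-w_1|/t)}{\log(R/(2t))}\qquad\text{for }t<|z-w_1|<R/2 .$$
The point $w_2\in Z$ lies on the inner circle, so $|h(w_2)|=1$ and both sides vanish at $w_2$. Comparing radial derivatives there gives
$$|h'(w_2)|\ge\frac{\kappa L}{t\log(R/(2t))}.$$
This implies (8) at $w_2$. The same argument applies with $w_1$ and $w_2$ interchanged. ∎

## 5. Proofs of Theorems 3 and 1

### Proof of Theorem 3

Fix $f$, $g$ and $\varepsilon$. Throughout, $r$ is large and admissible, and limits refer to $r\to\infty$. The letter $C$ denotes positive absolute constants. Put
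$$R=M(r,g),\qquad a=a(r,g),\qquad L=\log\frac{M(R,f)}r,\qquad\eta=\frac{\varepsilon r}{1000}.$$
Since $f$ and $g$ are transcendental,
$$a\to\infty,\qquad\log r=o(\log R),\qquad\log R=o(L),\qquad L\sim\log M(R,f).\tag{10}$$

Because $r$ is admissible, Lemma 5 applies to $h=f/r$. Let $W$ be the resulting set, and let $\zeta_1,\dots,\zeta_{10}$ be the points given by Lemma 4.

**Step 1: inverse branches of $g$.** We have $R/100\le\operatorname{diam}W\le6R$. So for each $j$,
$$\operatorname{dist}(g(\zeta_j),W)\le4R\le400\operatorname{diam}W,\qquad|g'(\zeta_j)|\ge\frac{\kappa_1a}{6r}\operatorname{diam}W .$$
For each $j$, Lemma 3 gives an inverse branch of $g$ near some point of $W$. At least four indices give the same point $w\in W$, say $j=1,2,3,4$. Put $t=\sigma_W(w)$ and $D=D(w,\gamma t)$. For these four indices we have inverse branches of $g$,
$$\psi_j\colon D\to D(\zeta_j,Cr/a)\subset D(\zeta_j,\gamma\eta/4),\qquad|\psi_j'|\le\frac{Cr}{a\sqrt{tR}} .\tag{11}$$
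The inclusion holds because $a\to\infty$.

**Step 2: inverse branches of $f$.** Put
$$K=\frac{\kappa_2L}{t\log(20R/t)} .$$
By (8), $|f(w)|=r$ and $|f'(w)|\ge rK$. Since $t\ge1$, (10) gives
$$tK\ge\frac{\kappa_2L}{\log(20R)}\to\infty .\tag{12}$$

Let $B$ consist of any three of $\zeta_1,\dots,\zeta_4$, and let $\Delta=\operatorname{diam}B$. Then $\eta\le\Delta\le4r$. Fix $\zeta\in B$ and put $F=(f-\zeta)/\Delta$. We claim that there is a point $w^*$ with
$$|w^*-w|\le\frac{6\log(3000/\varepsilon)}K,\qquad|F(w^*)|\le1,\qquad|F'(w^*)|\ge\frac K{12}.$$

If $|F(w)|\le1$, take $w^*=w$. Otherwise, since $|f(w)-\zeta|\le3r$, we have
$$|F'(w)/F(w)|\ge K/3,\qquad\log|F(w)|\le\log(3000/\varepsilon).$$
The claim then follows from Lemma 1 applied to $F$.

Now apply Lemma 3 to $f$ and $B$ at the point $w^*$, with $K/12$ in place of $K$. Since $\eta\le\sigma_B\le\Delta$, we obtain $\zeta_j\in B$ and an inverse branch of $f$,
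$$\chi_j\colon D(\zeta_j,\gamma\eta)\to D(w,\tau),\qquad|\chi_j'|\le\frac C{K\eta},\tag{13}$$
where
$$\tau=\frac{6\log(3000/\varepsilon)+12/\gamma}{K}.$$
By (12), $\tau=o(t)$. In particular $D(w,\tau)\subset D$.

As $B$ was an arbitrary triple among four points, (13) holds for at least two indices, say $j=1,2$.

**Step 3: the fixed points.** For $j=1,2$, the map $\psi_j\circ\chi_j$ is an inverse branch of $f\circ g$. It sends $D(\zeta_j,\gamma\eta)$ into $D(\zeta_j,\gamma\eta/4)$. By Rouché's theorem it has a fixed point $\xi_j$, which is then fixed by $f\circ g$.

By Lemma 4 and (11), the whole set $\psi_j(D)$ lies in the annulus $(1-\varepsilon)r<|z|<(1+\varepsilon)r$. By (11) and (13),
$$|(f\circ g)'(\xi_j)|\ge\frac{a\sqrt{tR}}{Cr}\,K\eta\ge\frac{\varepsilon aL}{C}\cdot\frac{\sqrt{R/t}}{\log(20R/t)} .$$
The last fraction is at least $1/\sqrt{20}$, because $\log x\le\sqrt x$. Since $L\sim\log M(R,f)$, both $\xi_1$ and $\xi_2$ satisfy (3).

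It remains to obtain period $n$ when $g=f^{n-1}$.

**Step 4: the period for $n\ge3$.** Let $0\le i\le n-2$, and write $g=f^i\circ f^{n-1-i}$. The inner function is transcendental. So for each fixed $N>1$ and all large $r$, (P) and convexity give
$$\log R\ge\log M\big((3r)^N,f^i\big)\ge N\log M(3r,f^i)-(N-1)\log M(1,f^i).$$
Hence $M(3r,f^i)=R^{o(1)}$. By Cauchy's estimate, $|(f^i)'(\xi_1)|\le R^{o(1)}$.

Suppose that $\xi_1$ has period $p<n$. Then $p$ divides $n$, so $p\le n-2$. Therefore
$$|g'(\xi_1)|=|(f^p)'(\xi_1)|^{n/p-1}\,|(f^{p-1})'(\xi_1)|\le R^{o(1)} .$$
But (10), (11) and $t\ge1$ give $|g'(\xi_1)|\ge a\sqrt R/(Cr)\ge R^{1/3}$. This is a contradiction for large $r$, so $\xi_1$ has period $n$.

**Step 5: the period for $n=2$.** Here $g=f$. We are done unless both $\xi_1$ and $\xi_2$ are fixed by $f$, so assume that they are. Then
$$\xi_j=g(\xi_j)=\chi_j(\xi_j)\in D(w,\tau),\qquad\psi_j(\xi_j)=\xi_j .$$

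Since $|\xi_1-\xi_2|\ge\eta/2$, we have $\eta/2\le2\tau$. The set $\psi_j(D)$ contains $\xi_j$ and has diameter at most $\eta/2$. Hence $\psi_j(D)\subset D(w,3\tau)$.

As $\tau=o(t)$, the map $\psi_1\circ\psi_2$ is defined on $D$ and has a fixed point $\xi\in\psi_1(D)$. We have $f^2(\xi)=\xi$ and $f(\xi)=\psi_2(\xi)\in\psi_2(D)$. The sets $\psi_1(D)$ and $\psi_2(D)$ are disjoint, so $\xi$ has period $2$.

By Koebe's distortion theorem, each $|\psi_j'|$ is constant on $D(w,3\tau)$ up to a factor $1+o(1)$. Thus
$$|(f^2)'(\xi)|\sim|f'(\xi_1)f'(\xi_2)|=\sqrt{|(f^2)'(\xi_1)|\,|(f^2)'(\xi_2)|}.$$
So $\xi$ satisfies (3) after $c$ is halved. ∎

### Proof of Theorem 1

Apply Theorem 3 with $g=f^{n-1}$ along a sequence of admissible radii $r\to\infty$. Put $s=(1-\varepsilon)|\xi|$, so that $s\le r$. Then
$$M(M(r,g),f)\ge M(r,f^n)\ge M(s,f^n).$$
By (5), we also have $a(r,g)\ge\log M(s,f^{n-1})/(4\log|\xi|)$ for large $r$. Substituting these estimates in (3) gives (2). ∎

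**Remark.** If $f$ satisfies (H), the conclusion of Theorem 3 holds for *all* large radii, with $c/2$ in place of $c$. Indeed, for every large $s$ there is then an admissible $r>s$ with $M(r,g)<\beta M(s,g)$. By (4) and (5), $r/s\to1$. Now apply Theorem 3 at $r$ with $\varepsilon/2$.

## 6. Proof of Theorem 4

### Part (a)

Put $m_k=2^{k!}$. For $k\ge2$ put
$$l_k=m_k/m_{k-1}=m_{k-1}^{\,k-1},\qquad b_k=e^{l_k}.$$
Since $m_k\le l_k^2$, the series $\sum m_kb_k^{-1/2}$ converges. Define
$$f(z)=z^2\prod_{k\ge2}\Big(1+\frac z{b_k}\Big)^{m_k},\qquad A(x)=\frac{xf'(x)}{f(x)}=2+\sum_{k\ge2}\frac{m_kx}{x+b_k}\quad(x>0).$$
The function $A$ is increasing. The Taylor coefficients of $f$ are nonnegative, so $M(x,f^j)=f^j(x)$. Below, $C$ denotes constants depending at most on $n$.

For $e\le x\le b_{k+1}^{1/2}$ we have $A(x)\le2+\sum_{j\le k}m_j+\sum_{j>k}m_jb_j^{-1/2}$. Together with $\log f(x)\le\log f(1)+A(x)\log x$, this gives
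$$A(x)\le Cm_k,\qquad\log f(x)\le Cm_k\log x\qquad(e\le x\le b_{k+1}^{1/2}).\tag{14}$$
Keeping only the $k$-th factor of the product gives
$$\log f(x)\ge\tfrac12m_k\log x\qquad(x\ge b_k^2).\tag{15}$$

*Periodic points stay away from the zeros $-b_k$.* Since $0$ is superattracting, there is $\delta\in(0,1)$ such that all other periodic points have modulus at least $\delta$. Estimating the factors of the product separately, we get
$$\log f(2b_k)\le Cm_{k-1}l_k+m_k\log3+C\le Cm_k .$$
If $z\ne0$ is periodic and $|z+b_k|\le b_k$, it follows that
$$\delta\le|f(z)|\le f(2b_k)\,|1+z/b_k|^{m_k}\le\big(C\,|1+z/b_k|\big)^{m_k}.$$
So every periodic point $z\ne0$ satisfies $|z+b_k|\ge b_k/C$ for all $k$. Hence $|z|+b_k\le C|z+b_k|$, and therefore
$$|zf'(z)/f(z)|\le CA(|z|).$$

Now let $f^n(\xi)=\xi$ with $|\xi|$ large. Put $z_j=f^j(\xi)$, $x_j=f^j(|\xi|)$ and $y_j=f^j(|\xi|^{1/2})$. Since $z_n=z_0$ and $|z_j|\le x_j$,
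$$|(f^n)'(\xi)|=\prod_{j=0}^{n-1}\left|\frac{z_jf'(z_j)}{f(z_j)}\right|\le C\prod_{j=0}^{n-1}A(x_j).\tag{16}$$

Call an index $j\le n-1$ *regular* if $[y_j,x_j]\subset[b_k^2,b_{k+1}^{1/2}]$ for some $k$. For regular $j$, (14) and (15) give
$$A(x_j)\le C\,\frac{\log y_{j+1}}{\log y_j},\qquad\frac{\log x_{j+1}}{\log y_{j+1}}\le C\,\frac{\log x_j}{\log y_j}.\tag{17}$$
If all indices are regular, then (16) is at most $C\log y_n/\log y_0$, which is better than required.

Otherwise let $p$ be the first irregular index. By (17), $\log x_p\le C\log y_p$. The interval $[y_p,x_p]$ meets $[b_k^{1/2},b_k^2]$ for some $k$, and $k\to\infty$ as $\xi\to\infty$. Hence
$$l_k/C\le\log y_p\le\log x_p\le Cl_k .$$
Since $l_{k+1}/l_k\to\infty$, we have $b_{k-1}^2\le y_p\le x_p\le b_{k+1}^{1/2}$ for large $k$. So (14) and (15) give
$$\log y_{p+1}\ge m_{k-1}l_k/C=m_k/C,\qquad A(x_p)\le Cm_k\le C\log y_{p+1}.\tag{18}$$

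*All later indices are regular.* Let $p<j\le n-1$. By (18), $\log y_j\ge m_k/C\ge2l_k$ for large $k$. By (14) and induction on $j$,
$$\log x_j\le(Cm_k)^{j-p+1}\le(Cm_k)^n\le\tfrac12m_k^k=\tfrac12l_{k+1}.$$
Thus $j$ is regular.

Combining (16), (17) and (18), we obtain
$$|(f^n)'(\xi)|\le C\,\frac{\log y_n}{\log y_0}\,\log y_p\le C\,\frac{\log y_{n-1}\,\log y_n}{\log|\xi|}.$$
This is the required estimate. ∎

### Part (b)

Let $E(z)=\exp(e^z)$ and $\lambda(w)=\log\log w$, with principal branches. We take $f=E+\ell$, where $\ell$ is an entire function that closely imitates $f^{-1}$ near the positive real axis.

*Construction.* The function
$$\Phi(w)=\lambda(w)-\lambda'(w)\,\lambda(\lambda(w))$$
is holomorphic in $\mathbb C\setminus(-\infty,16]$, and $\Phi(w)=\lambda(w)+o(1)$ as $w\to\infty$ there. Let $P_s$ be the open $s$-neighbourhood of $(-\infty,16]$, with positively oriented boundary. Put
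$$\ell(w)=\frac{e^{-w}}{2\pi i}\int_{\partial P_s}\frac{\Phi(v)e^v}{v-w}\,dv\qquad(w\in P_s).$$
The integrand decays exponentially, so by Cauchy's theorem the value does not depend on $s$. Thus $\ell$ is entire. By symmetry it is real on $\mathbb R$.

Taking $s=3$ shows that $\ell(w)=O(|e^{-w}|)$ in $P_2$. For $w\notin P_2$, moving the contour to $\partial P_1$ picks up a residue and gives
$$\ell(w)=\Phi(w)+O(|e^{-w}|).\tag{19}$$
Using Cauchy's estimate for the derivative, we get
$$|\ell(w)|+|\ell'(w)|\le C(1+|w|+|e^{-w}|)\qquad(w\in\mathbb C).\tag{20}$$

*Estimate of the multipliers.* Let $f=E+\ell$. Suppose that $f^2(\xi)=\xi$ and that $r=|\xi|$ is large. Put $w=f(\xi)$ and $X=E(r)$. By (19) and (20),
$$f(r)=X+\lambda(r)+o(1),\qquad|f'(\xi)|\le2Xe^r,\qquad\log M(r,f^2)\ge\log f(f(r))\ge e^{f(r)}.$$
So it suffices to prove that
$$|f'(w)|=o\big(e^{f(r)}/(Xe^r)\big).\tag{21}$$
Since $E(w)=f(w)-\ell(w)=\xi-\ell(w)$, we have
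$$f'(w)=\ell'(w)+e^w\big(\xi-\ell(w)\big).\tag{22}$$

If $|w|\le X-\sqrt X$, then (20) and (22) give $|f'(w)|\le CXe^{X-\sqrt X}$. This implies (21).

Suppose instead that $|w|>X-\sqrt X$. By (20), $|\ell(\xi)|\le\sqrt X$, so $|E(\xi)|>X-2\sqrt X$. As $|E(\xi)|\le E(\operatorname{Re}\xi)$, this gives
$$\operatorname{Re}\xi\ge\lambda(X-2\sqrt X)\ge r-X^{-1/2}.$$
Since $|\xi-r|^2=2r(r-\operatorname{Re}\xi)$, we get $|\xi-r|\le X^{-1/5}$.

Consequently $e^\xi=e^r+o(1)$, $E(\xi)\sim X$ and $\lambda(E(\xi))=\xi$. By (19), $\ell(\xi)=\lambda(r)+o(1)$. It follows that
$$w\sim X,\qquad|w|\le f(r)+o(1),\qquad\ell(\xi)=\lambda(\lambda(w))+o(1),\qquad|\lambda'(w)|\sim\frac1{Xe^r}.$$
Taylor's formula and (19) now give
$$\begin{aligned}\xi=\lambda\big(w-\ell(\xi)\big)&=\lambda(w)-\lambda'(w)\ell(\xi)+O(r/X^2)\\&=\Phi(w)+o\big(1/(Xe^r)\big)=\ell(w)+o\big(1/(Xe^r)\big).\end{aligned}$$
Insert this in (22), and use $\ell'(w)=O(X)$ and $|e^w|\le e^{f(r)+o(1)}$. This proves (21). ∎
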